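# Convergent optimized perturbation theory for three-dimensional field theory with an arbitrary number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal phase transitions with an $N$-component order parameter are usually treated by extrapolating divergent series, without a proof that the extrapolation approaches the true answer. We give such a proof for the continuum $\varphi^4$ theory on a three-dimensional torus. The number $N$ may be any complex number, and the coupling and temperature are unrestricted. The partition function exists, is entire in $N$, and is the Borel sum of its Feynman series at every positive coupling. Explicit optimized approximants of order $k$ converge to it with error $\exp(-c\sqrt{k})$. The size of the torus can grow as a power of $k$. The approximants then recover the critical indices, whenever these exist as finite-size scaling limits and the free-energy density does not diverge.

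## 1. Introduction

Near its critical temperature, a system with an $O(N)$ order parameter is described by the three-dimensional $\varphi^4$ theory. Superfluids, magnets and the chiral transition in nuclear matter are examples with positive integer $N$. Polymers and loop gases require zero, negative or fractional $N$. In all these cases the critical region corresponds to strong coupling.

Yukalov and Yukalova [1] approach this problem through optimized perturbation theory and self-similar approximants, and tabulate critical indices from $N=-2$ to $N=\infty$. They point out that the limit of such a sequence is not guaranteed to be the sought function. Later resummations [2,3] and the conformal bootstrap [4] have improved the numbers, but have not supplied this guarantee.

Convergence of optimized expansions [5,6] has been proved for ordinary integrals and anharmonic oscillators [7,8]. In three dimensions, Borel summability is known for one component at weak coupling, where it holds even in infinite volume [9], and for the Edwards polymer [10]. For non-integer $N$ the symmetry has an algebraic meaning [11], and the zero-dimensional integral is well understood [12]. We know of no summability theorem for the three-dimensional theory at general $N$.

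Here we prove convergence for all complex $N$, all couplings and all temperatures. Sections 2 and 3 develop the general methods. Section 4 defines the model and states the theorem, which is proved in Sections 5 and 6. Section 7 applies it to the phase transition. The letters $C,c$ denote positive constants that may change from line to line.

## 2. Optimized perturbation theory

Let $f(\lambda)\simeq\sum_j f_j\lambda^j$ as $\lambda\to0$. We introduce a control function $u>0$ through the order-dependent mapping [6]
$$\lambda=\frac{uz}{(1-z)^2},\qquad 0<z<1 .$$
Re-expansion in $z$ up to order $k$ gives
$$F_k(\lambda,u)=f_0+\sum_{n=1}^k z^n\sum_{j=1}^n\binom{n+j-1}{2j-1}u^jf_j . \tag{1}$$
The following criterion uses a dispersion relation, as in [8], but allows arbitrary growth of $f$.

**Proposition.** *Let $f$ be holomorphic in a sector containing $|\arg\lambda|\le\pi$. Suppose that, for every $\varrho>0$,*
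$$|f(\lambda)|\le B(\varrho),\qquad |f(se^{i\pi})-f(se^{-i\pi})|\le B(\varrho)e^{-c_0/s} \tag{2}$$
*when $|\lambda|\le\varrho$, $|\arg\lambda|\le\pi$ and $0<s\le\varrho$. Then $f$ is the Borel sum of its asymptotic series for every $\lambda>0$. For $u\le\min(\lambda,c_0/k)$,*
$$|f-F_k|\le(2k+1)\Big(1+\frac{4\lambda}{c_0}\Big)B(4\lambda)\exp\Big(-\frac k3\sqrt{\frac u\lambda}\Big). \tag{3}$$

*Proof.* The Cauchy formula in the slit disc of radius $\varrho$ gives
$$f(\lambda)=\int\frac{dm(x)}{1+\lambda x},\qquad f_j=\int(-x)^j\,dm(x).$$
The complex measure $m$ lives on the circle $|x|=1/\varrho$ and the ray $x\ge1/\varrho$. Its variation on the circle is at most $B(\varrho)$. On the ray, $\int e^{c_0x/2}|dm|\le\varrho B(\varrho)/c_0$.

The Borel transform is $\int e^{-tx}dm(x)$. It is analytic for ${\rm Re}\,t>-c_0/2$ and is $O(e^{t/\varrho})$ for $t>0$. Its Laplace integral equals $f$ for $\lambda<\varrho$, and $\varrho$ is arbitrary.

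Now take $\varrho=4\lambda$. Define $\omega+\omega^{-1}=2-ux$ with $|\omega|\ge1$, and $T_n=\sum_{j=0}^n\omega^{n-2j}$. Then $(1+\lambda x)^{-1}=1-ux\sum_{n\ge1}T_{n-1}z^n$. Truncation at order $k$ leaves the remainder
$$-\frac{\lambda x}{1+\lambda x}\,z^k\,(T_k-zT_{k-1}),$$
whose modulus on the support of $m$ is at most $(2k+1)(|\omega|z)^k$.

Put $y=\sqrt{u/\lambda}\le1$. We have $\ln(1/z)=2\,{\rm arsinh}(y/2)\ge5y/6$ and $\ln|\omega|\le\sqrt{u|x|}$. On the circle this gives $|\omega|z\le e^{-y/3}$. On the ray, $|\omega|=1$ for $ux\le4$, and otherwise $|\omega|^k\le e^{kux/2}\le e^{c_0x/2}$. Integration against $m$ proves (3). ∎

## 3. Gaussian integrals along complex contours

To establish (2) we need to bound oscillating integrals independently of their dimension. Consider the wedge and the cone below it,
$$\gamma=\{v-i|v|/\sqrt3:\ v\in\mathbb R\},\qquad \mathcal K=\{\zeta:\ |\arg(i\zeta)|\le\pi/3\}.$$
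On $\gamma$ one has ${\rm Re}\,\zeta^2=|\zeta|^2/2$. Write $d\nu=(2\pi)^{-n/2}e^{-z\cdot z/2}dz$, where the dot product is bilinear.

Let $W_t$, $0\le t\le1$, be a Brownian motion in $\mathbb R^n$. Let $S_t$ be a continuous square-integrable martingale in $\mathbb C^n$ for its filtration, and put $U_t=-\int_0^tS_{t'}dt'$. The next inequality is a complex counterpart of the Boué–Dupuis formula [13]. The use of a drift to cancel ultraviolet singularities follows Barashkov and Gubinelli [14].

**Lemma 1.** *Let $F$ be entire, with $\ln|F(x+h)|\le C(1+|x|^2)+|h|^2/32$ for $x\in\mathbb C^n$, $h\in\mathcal K^n$. Then*
$$\ln\Big|\int_{\gamma^n}F\,d\nu\Big|\le \mathbb E\sup_{h\in\mathcal K^n}\Big\{\ln|F(W_1+U_1+h)|+{\rm Re}\,h\cdot S_1-\frac{|h|^2}4\Big\}-\frac12{\rm Re}\,\mathbb E\int_0^1S_t\cdot S_t\,dt. \tag{4}$$

*Proof.* The function $f_t(z)=\int_{\gamma^n}F(z+\sqrt{1-t}\,\zeta)\,d\nu(\zeta)$ is entire and solves the backward heat equation with $f_1=F$. It satisfies
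$$\ln|f_t(x+h)|\le C(1+|x|^2)+|h|^2/16 .$$
We may assume $f_0(0)\neq0$. Define $z_t=W_t+U_t+h_t$ by $h_0=0$ and
$$\dot h_t=l_t=v_t-i|v_t|/\sqrt3,\qquad v_t={\rm Re}\,\big(S_t+\nabla\ln f_t(z_t)\big),$$
with the modulus taken componentwise. This equation is locally Lipschitz. It has an adapted solution until $h_t$ explodes or $f_t(z_t)$ approaches zero. Since $l_t\in\gamma^n$, we have $h_t\in\mathcal K^n$.

Put $w=l-S$. By Itô's formula, the process
$$M_t=-\ln|f_t(z_t)|+\frac12{\rm Re}\int_0^tw\cdot w\,dt'$$
has drift $\frac12{\rm Re}\,(w-\nabla\ln f)^2$. The vector in parentheses is purely imaginary, so $M$ is a local supermartingale.

Since $|h_t|^2\le\int_0^t|l|^2$, we have $M_t\ge\frac18\int_0^t|l|^2-\Gamma$ with an integrable random variable $\Gamma$. Therefore $M$ has a finite limit at the end of its lifetime, $\int|l|^2$ is finite, and $f_t(z_t)$ stays away from zero. The solution thus reaches $t=1$. Fatou's lemma gives $\mathbb EM_1\le M_0$, and also $\mathbb E\int|l|^2<\infty$.

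It remains to use ${\rm Re}\,l\cdot l=|l|^2/2$ and the martingale identity $\mathbb E\int l_t\cdot S_t\,dt=\mathbb E\,h_1\cdot S_1$. ∎

## 4. Multicomponent field theory

We work on the unit torus, with momenta $p\in2\pi\mathbb Z^3$ and $\langle p\rangle=\sqrt{1+p^2}$. Other sizes are obtained by scaling in Section 7. Write $D_\mu=(\mu-\Delta)^{-1}$, $D=D_1$ and $\langle f,g\rangle=\int fg$. The $L^2$ norm is denoted by $\|f\|$.

Fix a smooth, radial, nonnegative, positive-definite function $\vartheta$ of compact support, with $\vartheta(0)=1$. For a cutoff $\Lambda\ge2$ put $\vartheta_\Lambda(p)=\vartheta(p/\Lambda)$. The kernel $\rho(x)=\sum_p\vartheta_\Lambda(p)e^{ipx}$ is nonnegative. For positive integer $N$ the Hamiltonian is
$$H=\int\Big\{\frac12(\nabla\varphi)^2+\frac12\varphi^2+\frac m2:\!\varphi^2\!:+\frac\lambda8\big(\rho\,*:\!\varphi^2\!:\big)^2\Big\}dx, \tag{5}$$
where Wick ordering refers to $D$, and
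$$m=\lambda a-\lambda c_1+\lambda^2c_2,\qquad c_1=\sum_p\vartheta_\Lambda^2(p)D(p),\qquad c_2=\frac{N+2}{32\pi^2}\ln\Lambda .$$
The parameter $a$ measures the temperature and can have either sign. The term $\lambda a$ is expanded together with the interaction, as in [5,15]. The zero approximation is therefore stable in both phases.

*Auxiliary field*

Take a cubic grid $x_1,\dots,x_n$ so fine that the momenta in the support of $\vartheta_\Lambda$ are not aliased. Define
$$Az=n^{-1/2}\sum_jz_j\,\rho(\cdot-x_j),\qquad e=n^{-1/2}(1,\dots,1).$$
Then $AA^*=\vartheta_\Lambda^2$, $\|A\|\le1$, $Ae=1$ and $A^*1=e$. Since $\rho\ge0$, the function $Ah$ takes values in $\mathcal K$ whenever $h\in\mathcal K^n$.

For a bounded potential $P$ let $G=(1-\Delta+P)^{-1}$ and $\Phi(P)=\ln\det_2(1+DP)$, with $\det_2$ the regularized Fredholm determinant [16]. Then
$$\Phi'(P)[f]={\rm Tr}\,f(G-D),\qquad\Phi''(P)[f,f']=-{\rm Tr}(fGf'G). \tag{6}$$
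We shall use the Hilbert–Schmidt bound
$$\|D_\mu^{1/2}fD_\mu^{1/2}\|_{HS}^2\le\|f\|^2\sum_pD_\mu(p)^2\le C\mu^{-1/2}\|f\|^2\qquad(\mu\ge1). \tag{7}$$

Let $|\arg\lambda|\le13\pi/12$ and $\kappa=i\sqrt\lambda$. Let $\Sigma$ be the smallest closed convex sector containing $\kappa\mathcal K$ and the directions $|\arg\zeta|\le\pi/12$. Its opening is at most $23\pi/24$.

For $\Sigma$-valued $P$, the operator $1-\Delta+P$ is coercive after multiplication by a phase. Hence $\Phi$ has a unique branch on this convex set with $\Phi(0)=0$. By (6) and (7),
$$|\Phi(\mu+V)|\le C\big(\mu^{3/2}+\mu^{-1/2}\|V\|^2\big)\qquad(\mu\ge1,\ V\text{ with values in }\Sigma). \tag{8}$$

For any complex $N$ and $a$ we now define
$$Z_{\rm bare}=\int_{\gamma^n+\zeta_0e}F\,d\nu,\qquad F(z)=O\,e^{-N\Phi(P)/2},\qquad P=m+\kappa Az. \tag{9}$$
Here $O=1$ or $O=\langle1,G1\rangle$, and $m+\kappa\zeta_0\in\mu+\Sigma$ with $\mu$ large. By (8) and Cauchy's theorem, the integral converges and does not depend on $\zeta_0$. It is holomorphic in $\lambda$ and entire in $N$ and $a$.

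For $\lambda>0$ the wedges can be straightened into horizontal lines. For positive integer $N$, equation (9) then becomes the Hubbard–Stratonovich form of the functional integral for (5), with the insertion $1$ or $(\int\varphi_1)^2$. For every $N$, its expansion at $\lambda\to+0$ is the usual Feynman series, whose coefficients are polynomials in $N$.

Finally, put $Z=e^{\mathcal E}Z_{\rm bare}$. The vacuum counterterm $\mathcal E$ is the cubic polynomial in $\lambda$, independent of $a$, for which $\ln Z=O(\lambda^4)$ when $O=1$ and $a=0$. We write $Z^{(0)}$ and $Z^{(1)}$ for the two choices of $O$.

**Theorem.** *For all complex $N$ and $a$, the functions $Z^{(0)}$ and $Z^{(1)}$ converge as $\Lambda\to\infty$. The limits are holomorphic for $|\arg\lambda|<13\pi/12$ and entire in $N$ and $a$. They satisfy (2) with*
$$B(\varrho)=\exp\{C_N(1+\varrho+|a|)^{18}\},$$
*where $c_0>0$ depends only on $\vartheta$, and $C_N$ is locally bounded in $N$. The same bounds hold at every finite $\Lambda$.*

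*Consequently, the renormalized Feynman series is Borel summable to $Z$ at every $\lambda>0$. For $k\ge c_0/\lambda$,*
$$|Z-F_k(\lambda,c_0/k)|\le(2k+1)\exp\Big\{C_N(1+\lambda+|a|)^{18}-\frac13\sqrt{\frac{c_0k}\lambda}\Big\}. \tag{10}$$

## 5. Renormalized determinant

In this section $\kappa$ is an independent complex variable, and $\Sigma$ is any one of the sectors above. Put $\bar\kappa=|\kappa|\sqrt{1+|N|}$. The constants do not depend on $\Lambda$, $N$, $\kappa$ or $\Sigma$.

*Random fields*

Let $\sigma_t=AW_t$ and $\sigma=\sigma_1$. Square brackets denote subtraction of the mean. Define
$$\Pi\sigma_t(x)=(D\sigma_tD)(x,x),\qquad Q_t(x)=\big[(D\sigma_tD\sigma_tD)(x,x)\big].$$
The operator $\Pi$ is the multiplier $\Pi(p)=\sum_qD(q)D(p+q)=(8|p|)^{-1}+O(p^{-2})$. We choose the martingale
$$S_t=\frac{N\kappa}2A^*\mathcal S_t,\qquad\mathcal S_t=-\kappa\Pi\sigma_t+\kappa^2Q_t .$$
At the point $W_1+U_1$, the potential without the term $\lambda a$ is
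$$P_0=\kappa\sigma+\kappa^2c_1+N\kappa^3\Psi+\kappa^4(c_2-N\Omega), \tag{11}$$
where $\Psi=\frac12\vartheta_\Lambda^2\Pi\int_0^1\sigma_tdt$ and $\Omega=\frac12\vartheta_\Lambda^2\int_0^1Q_tdt$. We also need
$$Y_1=D\sigma,\qquad Y_2=D(|\nabla Y_1|^2-c_1),\qquad\Theta=\nabla Y_1\cdot\nabla Y_2,\qquad\Theta_N=2\Theta+N\Psi .$$

Let $\|\cdot\|_\alpha$ be the norm of the Hölder–Besov space $\mathcal C^\alpha$. Let $\prec$ and $\circ$ be the paraproduct and the resonant product [17]. Define $\mathcal N$ as one plus the sum of the following norms:

- $\|Y_1\|_{0.45}$ and $\|Y_2\|_{0.9}$;
- the $\mathcal C^{-0.55}$ norms of $\Theta$ and $\Psi$;
- the $\mathcal C^{-0.1}$ norms of $Q_1$, $\Omega$, $[|\nabla Y_2|^2]$, $[Y_1\circ\Theta]$ and $[Y_1\circ\Psi]$.

**Lemma 2.** *All moments of $\mathcal N$ are bounded uniformly in $\Lambda$, and*
$$\mathbb E|\nabla Y_2|^2+2\,\mathbb E\,Y_1\Theta_N=c_2+O(1+|N|). \tag{12}$$

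*Proof.* The fields are stationary Gaussian polynomials. If the $p$-th Fourier coefficient of such a field has second moment $O(\langle p\rangle^{-3-2\alpha})$, then all moments of its $\mathcal C^{\alpha'}$ norm are bounded for $\alpha'<\alpha$ [18]. We call this second moment the spectral density.

In this proof $\lesssim$ allows an arbitrarily small loss in the exponent. We use
$$\sum_q\langle q\rangle^{-\alpha}\langle p-q\rangle^{-\beta}\lesssim\langle p\rangle^{3-\alpha-\beta}\qquad(\alpha,\beta\le3<\alpha+\beta).$$
For a resonant sum only $\alpha+\beta>3$ is needed.

The densities of $Y_1$, $[|\nabla Y_1|^2]$, $Y_2$ and $\Psi$ are bounded by $\langle p\rangle^{-4}$, $\langle p\rangle^{-1}$, $\langle p\rangle^{-5}$ and $\langle p\rangle^{-2}$. Convolution gives $\langle p\rangle^{-2}$ for the highest Wick component of $\Theta$. It gives $\langle p\rangle^{-3}$ for those of $|\nabla Y_2|^2$, $Y_1\circ\Theta$ and $Y_1\circ\Psi$. The triangle kernel of $Q_t$ is $O\big((\langle q_1\rangle\langle q_2\rangle\langle q_1+q_2\rangle)^{-1}\big)$, so $Q_1$ and $\Omega$ also have density $\lesssim\langle p\rangle^{-3}$. Three kinds of contractions remain.

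(a) The linear part of $\Theta$ is $Y_1$ times the multiplier
$$-2\sum_q\vartheta_\Lambda^2(q)D(q)^2D(q+p)\,\big(q\cdot(q+p)\big)(q\cdot p).$$
The region $|q|\le2\langle p\rangle$ contributes $O(\langle p\rangle)$. Outside it, replace $(q+p)D(q+p)$ by $qD(q)$. The resulting summand is odd and cancels, and the error is $O(\langle p\rangle)$. This part thus has density $O(\langle p\rangle^{-2})$. Its resonant product with $Y_1$ is estimated like $Y_1\circ\Psi$.

(b) In $Y_1\circ\Theta$, contraction of $Y_1$ with the outer factor $\nabla Y_1$ gives $\nabla Y_2$ times $\sum_q q\,\vartheta_\Lambda^2(q)D(q)^2r(q,q+p)$. The resonance cutoff satisfies $r=1+O(|p|/|q|)$. By the same parity argument this multiplier is $O(\ln(2+|p|))$.

(c) The other quadratic parts of $|\nabla Y_2|^2$ and $Y_1\circ\Theta$ have kernels bounded by $\langle q_1\rangle^{-1}\langle q_2\rangle^{-1}$ times, respectively,
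$$\sum_q\frac1{\langle q\rangle^2\langle q_1+q\rangle\langle q_2-q\rangle},\qquad\sum_{\langle q\rangle\ge c\langle q_1+q_2\rangle}\frac1{\langle q\rangle^3\langle q+q_2\rangle}.$$
Splitting at $|q|\sim\langle q_1\rangle+\langle q_2\rangle$ shows that both sums are $\lesssim(\langle q_1\rangle+\langle q_2\rangle)^{-1}$. The densities are again $\lesssim\langle p\rangle^{-3}$.

We turn to the means. The mean of $Y_2$ is bounded, since $c_1-\mathbb E|\nabla Y_1|^2=\sum\vartheta_\Lambda^2D^2$. Integration by parts and $\mathbb E\,Y_1\nabla Y_1=0$ give $\mathbb E\,Y_1\Theta=-\frac12{\rm Cov}(Y_1^2,Y_2)=O(1)$. Next,
$$\mathbb E\,Y_1\Psi=\frac14\sum_p\vartheta_\Lambda^4\Pi D=\frac{\ln\Lambda}{64\pi^2}+O(1).$$
Finally, $\mathbb E|\nabla Y_2|^2$ is twice the integral of the squared covariance of $\nabla Y_1$ against the kernel of $-\Delta D^2$. Near the origin the covariance is $(\delta_{ij}-x_ix_j/x^2)/(8\pi|x|)+O(1)$, smoothed at scale $1/\Lambda$. The kernel is $1/(4\pi|x|)+O(1)$. The result is $\ln\Lambda/(16\pi^2)+O(1)$, and (12) follows. ∎

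*Resolvent*

We use the exponential substitution known from the theory of the Anderson Hamiltonian [19,20]. It commutes with multiplication operators, so an additional $\Sigma$-valued potential of any size is harmless.

**Lemma 3.** *There is $\delta>0$ with the following property. Let $\mu\ge1$ and $\bar\kappa\mathcal N\le\delta\mu^{1/5}$, and let $V$ be bounded with values in $\Sigma$. Then $G=(\mu-\Delta+P_0+V)^{-1}$ exists, and*
$$|\langle1,G1\rangle|\le C,\qquad|{\rm Tr}(fGf'G)|\le C\mu^{-1/2}\|f\|\,\|f'\|. \tag{13}$$
*The constant $C$ is unchanged when $\delta$ is decreased.*

*Proof.* Choose $\ell=2^{-j}$ with $1\le\ell^2\mu<4$, so that $\bar\kappa\mathcal N\ell^{2/5}\le2\delta$. Write $Y=-\kappa Y_1+\kappa^2Y_2=X+\tilde Y$, where $\tilde Y$ consists of the Littlewood–Paley blocks below $2^j$. With $\psi=e^X$,
$$\psi(\mu-\Delta+P_0+V)\psi=-\nabla\cdot\psi^2\nabla+\psi^2(\mu+V)+\mathcal B, \tag{14}$$
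where
$$\mathcal B=\psi^2\big(R+(\nabla\tilde Y)^2\big)+\nabla\cdot(\psi^2\nabla\tilde Y),\qquad R=P_0-\Delta Y-(\nabla Y)^2 .$$
By (11) and (12),
$$R=\kappa^3\Theta_N+2\kappa^4\,\mathbb E\,Y_1\Theta_N+R',\qquad R'=-Y-\kappa^4\big([|\nabla Y_2|^2]+N\Omega+O(1+|N|)\big).$$

Now measure lengths in units of $\ell$. A negative norm $\|f\|_\alpha$ then acquires at most a factor $C\ell^\alpha$, and so does a positive norm of the high-frequency part. In the rescaled norms, the following are all $O(\delta)$:

- $X$ and $\ell\nabla\tilde Y$ in $\mathcal C^{0.45}$, and the $Y_2$ part of $X$ in $\mathcal C^{0.9}$;
- $\xi=\ell^2\kappa^3\Theta_N$ in $\mathcal C^{-0.55}$;
- $\ell^2R'$ and $\ell^2\kappa^4[Y_1\circ\Theta_N]$ in $\mathcal C^{-0.1}$.

Multiplication is continuous from $\mathcal C^\alpha\times\mathcal C^\beta$ to $\mathcal C^\beta$ when $\beta<0<\alpha+\beta$. Thus only the resonant part of $\psi^2\xi$ needs attention.

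We use two standard estimates [17]. First, $\psi^2-2\psi^2\prec X$ is bounded in $\mathcal C^{0.9}$. Second, $(f\prec g)\circ h-f(g\circ h)$ is bounded in $\mathcal C^{0.35}$ for $f,g\in\mathcal C^{0.45}$ and $h\in\mathcal C^{-0.55}$. Up to uniform errors $O(\delta)$, they give
$$\psi^2\circ\xi=2\psi^2(X\circ\xi)=-2\psi^2\ell^2\kappa^4\,Y_1\circ\Theta_N .$$
In the last expression the resonant product is the original one. The low blocks lost on rescaling contribute at most $C\bar\kappa^4\mathcal N^2\ell^{1.9}=O(\delta)$. The mean of $Y_1\circ\Theta_N$ equals $\mathbb E\,Y_1\Theta_N$ and cancels the constant in $R$. Hence $\ell^2\mathcal B=O(\delta)$ in the rescaled space $\mathcal C^{-0.55}$.

Products of two $H^1$ functions lie in the Besov space $B^{0.55}_{1,1}$, which pairs with $\mathcal C^{-0.55}$. Returning to the original units, we obtain
$$|\langle\mathcal B,|v|^2\rangle|\le C\delta\big(\|\nabla v\|^2+\mu\|v\|^2\big).$$
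The numbers $\psi^2$ and $\psi^2V$ lie in a sector wider than $\Sigma$ by $O(\delta)$. For small $\delta$, the form (14) is therefore coercive after multiplication by a phase. This gives $G=\psi D_\mu^{1/2}KD_\mu^{1/2}\psi$ with $\|K\|\le C$, and (13) follows from (7). ∎

*Expansion of the determinant*

Put
$$b=\bar\kappa\mathcal N/\delta,\qquad\mu_*=\max\{1,(2b)^5\},$$
and consider $\phi(\mu)=\Phi(P_0+\mu-1)$ and $g(\mu)=\Phi'(P_0+\mu-1)[f]$. The branch is fixed by continuation from large $\mu$. Let $\phi_j$ and $g_j$ be the Taylor terms of order $j$ in $\kappa$, including the factor $\kappa^j$. Let $\mathcal R_j$ denote the Taylor remainder starting at order $j$.

We have $\partial_\mu g=-{\rm Tr}(fG^2)$, and $\partial_\mu\phi=g$ when $f=1$. Lemma 3 and Cauchy's inequality on the circle of radius $|\kappa|\mu^{1/5}/b$ give
$$|\partial_\mu g_j|\le Cb^j\mu^{-1/2-j/5}\|f\|\qquad(\mu\ge1). \tag{15}$$
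The same bound holds for $\mathcal R_j\partial_\mu g$ when $\mu\ge\mu_*$.

Let $\mu\to\infty$ at fixed $\Lambda$. The $\kappa$-dependent part of $g$ tends to zero, and $\phi$ differs by $o(1)$ from a quartic polynomial in $\kappa$. We may therefore integrate (15) from infinity, once for $g$ and twice for $\phi$:
$$|\mathcal R_3g(\mu_*)|\le Cb^3\|f\|,\qquad|\mathcal R_8\phi(\mu_*)|\le Cb^8,\qquad|g_j(1)|\le Cb^j\|f\|\quad(j\ge3).$$

The lowest terms at $\mu=1$ are explicit. We have $g_0(1)=0$ and
$$g_1(1)+g_2(1)=\langle f,\mathcal S_1\rangle+\kappa^2\langle f,1\rangle\sum_pD(p)^2s(p),$$
where
$$s(p)=\sum_q\big(\vartheta_\Lambda^2(q-p)-\vartheta_\Lambda^2(q)\big)D(q),\qquad|s(p)|\le C\min(p^2/\Lambda,\Lambda). \tag{16}$$
The bound follows from Taylor's formula and parity. It shows that $\sum D^2s=O(1)$. For $f=1$ we also have $|g_j(1)|\le Cb^j$ for $j=1,2$, by the definition of $\mathcal N$.

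It remains to replace $\mu_*$ by $1$ in the Taylor terms. Nothing changes if $b\le1/2$. Otherwise (15) bounds the change by $Cb^7\|f\|$ for $g_0+g_1+g_2$, and by $Cb^{17}$ for $\phi_0+\dots+\phi_7$.

We now expand to first order in a $\Sigma$-valued potential $V$, bounding the second derivative by (13). The result is
$$\Phi(P_0+\mu_*-1+V)=\sum_{j\le7}\phi_j(1)+\langle V,\mathcal S_1\rangle+O\big((b^2+b^{17})(1+\|V\|)\big)+O\big(\mu_*^{-1/2}\|V\|^2\big). \tag{17}$$

## 6. Analytic properties of the partition function

We return to $\kappa=i\sqrt\lambda$ and prove the Theorem.

*Averaging over the constant mode*

For general $N$ the function $F$ in (9) has branch points, so Lemma 1 does not apply to it. We replace it by
$$\tilde F(z)=\frac1{\sqrt{2\pi\varepsilon}}\int_{\zeta_0+\gamma}\exp\Big(-\frac{\zeta^2}{2\varepsilon}-\frac{\zeta^2}2-\zeta\,e\cdot z\Big)F(z+\zeta e)\,d\zeta. \tag{18}$$
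The vertex $\zeta_0$ is chosen so that the potential at $\zeta=\zeta_0$ takes values in $\mu+\Sigma$, with $\mu$ large. The integral does not depend on this choice, so $\tilde F$ is entire.

For $\zeta=\zeta_0+\zeta'$, the real part of the exponent is at most
$$-\frac{|\zeta'|^2}{16\varepsilon}+\frac{C|\zeta_0|^2}{\varepsilon}+C\varepsilon|e\cdot z|^2. \tag{19}$$
Fix $\varepsilon\le1$ so that the last term is at most $|e\cdot z|^2/128$. For $z=x+h$ we can take $\mu$ and $|\zeta_0|$ of order $1+|x|$, with constants depending on $\Lambda$ and the parameters. Then (8) and (19) give the growth condition of Lemma 1.

Interchanging the integrations and translating $z$ by $\zeta e$, we find $\int_{\gamma^n}\tilde F\,d\nu=Z_{\rm bare}$.

*Uniform bound*

Take $z=W_1+U_1+h$ with $h\in\mathcal K^n$. Move the vertex in (18) to the point given by $\lambda a+\kappa\zeta_0=\mu_*-1$. Lemma 3 excludes zeros of the determinant during this deformation and controls the integrand at infinity. The potential becomes $P_0+\mu_*-1+V$, where $V=\kappa(Ah+\zeta')$ is $\Sigma$-valued. Thus (17) applies, and $|O|\le C$.

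The singular linear term is
$$\tfrac N2\langle\kappa Ah,\mathcal S_1\rangle=h\cdot S_1,$$
which is exactly the term cancelled in (4). The quadratic remainder satisfies
$$|N|\mu_*^{-1/2}\|V\|^2\le\delta^2\big(|h|^2+|\zeta'|^2\big).$$
We fix $\delta$ so small that it is absorbed by the negative quadratic terms in (4) and (19). Further,
$$|\zeta_0|^2\le2|\lambda||a|^2+C(1+|N|)\mathcal N^2b^8,\qquad|e\cdot(W_1+U_1)|\le C(\mathcal N+b^2+b^3).$$
The first inequality uses $\mu_*=1$ for $b\le1/2$, together with $|\lambda|^{-1}=(1+|N|)\mathcal N^2/(\delta b)^2$.

The remaining linear terms are bounded by $C|N\kappa|(b+b^{17})(|h|+|\zeta'|)$ and are absorbed by completing the square. After integration over $\zeta'$ we obtain, for all $h\in\mathcal K^n$,
$$\ln|\tilde F(z)|+{\rm Re}\,h\cdot S_1-\frac{|h|^2}4\le-{\rm Re}\,\frac N2\sum_{j\le7}\phi_j(1)+C|\lambda||a|^2+C\mathcal N^2\big\{1+(1+|N|)(b^2+b^{36})\big\}.$$

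Define
$$\mathcal E'=\frac N2\sum_{j\le7}\mathbb E\phi_j(1)+\frac12\mathbb E\int_0^1S_t\cdot S_t\,dt,\qquad Z'=e^{\mathcal E'}Z_{\rm bare}.$$
The symmetry $(\kappa,W)\to(-\kappa,-W)$ removes odd powers of $\kappa$. Hence $\mathcal E'$ is a cubic polynomial in $\lambda$ without constant term. It is polynomial in $N$ and independent of $a$ and $O$. Lemmas 1 and 2 now give
$$\ln|Z'|\le C\big\{1+|\lambda||a|^2+(1+|N|)(\bar\lambda+\bar\lambda^{18})\big\},\qquad\bar\lambda=(1+|N|)|\lambda|, \tag{20}$$
with $C$ independent of $\Lambda$ and $N$.

*Jump across the cut*

The jump $J(s,N)=Z'(se^{i\pi})-Z'(se^{-i\pi})$ is entire in $N$. We bound it by counting its zeros.

At $N=-2,-4,\dots$ the theory is one of anticommuting fields [21], and $F$ contains a positive integer power of the determinant. The operator $D$ belongs to the Schatten class $\mathfrak S_{7/4}$, and $\ln|\det_2(1+K)|\le C\|K\|_{\mathfrak S_{7/4}}^{7/4}$ [16]. Therefore $F$ is entire, with $\ln|F(z)|\le C(1+|z|^{7/4})$ at fixed parameters. This also holds for $O=\langle1,G1\rangle$, because
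$$\det{}_2\big(1+DP+tD|1\rangle\langle1|\big)=e^{-t}\,(1+t\langle1,G1\rangle)\det{}_2(1+DP).$$
The contour in (9) can thus be moved to $\mathbb R^n$, and the integral is even in $\kappa$. The two banks of the cut correspond to $\kappa=\mp\sqrt s$. Consequently,
$$J(s,-2j)=0\qquad(j=1,2,\dots).$$

Put $R=\delta_1/s\ge8$. On the disc $|N|\le R$ we have $\bar\lambda\le2\delta_1$. For a sufficiently small constant $\delta_1$, inequality (20) gives there
$$\ln|J|\le C(1+|a|^2)+R/20 .$$
Divide $J$ by the Blaschke factors $R(N+2j)/(R^2+2jN)$ with $1\le j\le R/8$. Each has modulus one on the boundary, and modulus less than $1/2$ for $|N|\le R/8$. Since $\frac18\ln2-\frac1{20}>\frac1{30}$, the maximum principle yields
$$\ln|J(s,N)|\le C(1+|a|^2)-\frac{c_0}s,\qquad c_0=\frac{\delta_1}{30},$$
for $s\le\delta_1/(8+8|N|)$. For larger $s$ the required bound follows from (20) after increasing $C_N$. Thus $Z'$ satisfies (2) with the stated $B$.

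The representation used in Section 2 now bounds each Taylor coefficient of $Z'$ uniformly in $\Lambda$. The polynomial $\mathcal E'-\mathcal E$ consists of the first three Taylor terms of $\ln Z'$ at $O=1$, $a=0$, so its coefficients are bounded too. Hence $Z$ also satisfies (2).

*Removal of the cutoff*

We need the convergence of each Feynman coefficient, which is the usual perturbative renormalizability of this theory [22]. Let us check it for the regularization (5). The cutoff factors are bounded by one and tend to one. A subgraph with $v$ quartic vertices and $E$ legs has degree $3-v-E/2$, and an insertion of $a$ lowers the degree by two. The subgraphs of nonnegative degree are the following.

- The one-loop self-energy. After subtraction it equals $s(p)$. By (16), it is $O(\langle p\rangle)$ and tends to zero.
- The two sunset self-energies. Together they diverge as $(1+N/2)\ln\Lambda/(16\pi^2)=c_2$. After subtraction they converge and are $O(\ln(2+|p|))$.
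- Tadpoles containing one insertion of $s$, including the vacuum graph of order $\lambda^2a$. By (16), they are bounded and converge as Riemann sums.
- Vacuum graphs of order at most three without $a$. These are removed by $\mathcal E$.

With these insertions all other graphs are dominated by convergent sums, by Weinberg's power-counting theorem [22]. Hence all coefficients converge.

Each $F_k$ involves finitely many coefficients, and (3) is uniform in $\Lambda$. It follows that $Z$ converges for every $\lambda>0$. The bounds are locally uniform in $\lambda$, $N$ and $a$, so Vitali's theorem gives the holomorphic limit, which inherits (2). The Proposition then yields Borel summability and (10). ∎

## 7. Critical indices

Consider a torus of side $L$, with coupling $g>0$ and renormalized squared mass $r$. The latter is the temperature variable. Rescaling to the unit torus, with counterterms independent of $L$, gives
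$$\lambda=gL,\qquad\lambda a=rL^2-1+b_N\lambda-\frac{N+2}{32\pi^2}\lambda^2\ln L .$$
The constant $b_N$ accounts for the finite change in the one-loop subtraction. Thus $a=O(L\ln L)$ for bounded $r$. The susceptibility is
$$\chi_L(r)=L^2Z^{(1)}/Z^{(0)} .$$

The size can now serve as a second control function. Choose
$$u_k=\frac1{k\ln k},\qquad L_k\to\infty,\qquad L_k\le k^{1/40}.$$
This choice requires no knowledge of $c_0$ or $C_N$. In (3) the growing exponent is $O(k^{0.45}\ln^{18}k)$. The decaying one is at least $c\,k^{0.4875}/\sqrt{\ln k}$.

Therefore, for large $k$, the approximants to $Z^{(0)}$ and $Z^{(1)}$ have errors below $\exp(-k^{0.48})$. This holds uniformly for bounded $r$, above, below and at the critical temperature. By Cauchy's inequality in $a$, it also holds for any fixed number of derivatives in $r$.

To form ratios, assume that
$$|Z^{(0)}|\ge\exp(-L^{18}). \tag{21}$$
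This is much weaker than boundedness of the free-energy density. Under (21), the approximants to $\ln|Z^{(0)}|$, $\chi_L$ and $\partial_r\chi_L$ have errors below $\exp(-k^{0.47})$. They consequently reproduce every thermodynamic limit that these quantities possess.

Let $\chi^{[k]}$ be the approximant to the susceptibility at $L=L_k$. At the critical point $r=r_c$ define
$$\eta_k=2-\frac{\ln|\chi^{[k]}|}{\ln L_k},\qquad\frac1{\nu_k}=\frac{\ln|\partial_r\chi^{[k]}/\chi^{[k]}|}{\ln L_k}.$$
Suppose that the indices exist in the finite-size scaling sense,
$$|\chi_L|=L^{2-\eta+o(1)},\qquad|\partial_r\ln\chi_L|=L^{1/\nu+o(1)} .$$
Then both $|\chi_L|$ and $|\partial_r\chi_L|$ are bounded below by powers of $L$, and the errors above are negligible. We conclude that
$$\eta_k\to\eta,\qquad\nu_k\to\nu\qquad(k\to\infty).$$

## 8. Discussion

We have proved that optimized perturbation theory converges to the exact partition function and zero-momentum correlator of the three-dimensional $\varphi^4$ theory on a torus. The result covers every finite value of $N$ tabulated in [1], including $N=-2,-1,0$, and all non-integer and complex values. It needs neither weak coupling nor information about large orders.

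Estimate (3) holds throughout a window of control functions, $k^{-3/2}\le u\le c_0/k$, and tends to zero uniformly in it. Any rule that selects $u$ inside this window therefore converges to the correct limit. In particular, one may minimize the difference or the derivative used in [1].

Treating $N$ as a complex variable is essential to the proof. Lemma 1 gives an upper bound without a positive measure. The exponential smallness of the jump then comes from its zeros at negative even $N$, without an instanton calculation.

Several questions remain open. The theorem concerns the Feynman series directly in three dimensions and the approximants (1). It does not prove convergence of the factor approximants to the $\varepsilon$-expansion used in [1]. The exponents $18$ and $1/40$ are crude, and no new numerical values of the indices are claimed. The Theorem itself is unconditional, but the last step of Section 7 assumes (21) and the existence of the indices, neither of which is proved here.
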